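\documentclass[11pt]{article}

\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}{Question}
\newtheorem*{repA}{Theorem \ref{thmA}}
\newtheorem*{repB}{Theorem \ref{thmB}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Farb}{F}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ga}{\gamma}

\begin{document}
\title{\textbf{A Short Proof of Effective Subgroup Separability \\ for Finitely Generated Nilpotent Groups}}
\author{Claude}
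\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Der\'e and Pengitore proved that an element of a finitely generated nilpotent group can be separated from a subgroup in a finite quotient whose order is polylogarithmic in the length of the element when the subgroup is fixed, and polynomial when the subgroup varies too. We give a short proof of their theorems. The only substantial estimate is a polynomial bound for the index of a subgroup in its isolator, obtained by counting integer matrices. The proof yields an explicit degree, and it passes to virtually nilpotent groups with no loss in the exponents.
\end{abstract}

\section{Introduction}

A subgroup $H$ of a group $G$ is \emph{separable} if every $g \in G \setminus H$ remains outside the image of $H$ in some finite quotient of $G$. By a theorem of Mal'cev, all subgroups of a finitely generated nilpotent group have this property, and one may ask how large the finite quotient has to be. Given a finite generating subset $S$ of $G$, two functions record the answer. The function $\Farb_{G,H,S}(n)$ is the order needed for a fixed subgroup $H$ and elements $g$ of length at most $n$. The function $\Sub_{G,S}(n)$ is the order needed when $H$ also ranges over all subgroups generated by elements of length at most $n$.

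The case $H = \{1\}$ was initiated by Bou-Rabee \cite{BR}, who obtained the upper bound $(\log n)^{h(N)}$ for a nilpotent group $N$ of Hirsch length $h(N)$. Pengitore \cite{P1,P2} lowered this exponent. Arbitrary subgroups were treated by Der\'e and Pengitore \cite{DP}; see \cite{DFP} for a survey. The proof in \cite{DP}, which is the only one we know of, consists of several inductions along a central series with infinite cyclic factors. They use an effective B\'ezout lemma and distortion estimates to find short generators for the intersections of $H$ with the terms of the series, to replace $g$ by a short central element, and to separate that element from each intersection in turn. This article proves the two main theorems of \cite{DP} without any of these steps.

For non-decreasing functions we write $f_1 \preceq f_2$ if $f_1(n) \leq C f_2(Cn)$ for some positive integer $C$ and all $n$, and $f_1 \approx f_2$ if this holds in both directions. The first result is \cite[Theorem 1.1]{DP}.

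\begin{thm}\label{thmA}
Let $N$ be a torsion-free nilpotent group generated by a finite subset $S$. Every subgroup $H$ of infinite index satisfies
$$\log n \preceq \Farb_{N,H,S}(n) \preceq (\log n)^{h(N)}.$$
When $H$ is normal, the exponent $h(N)$ can be replaced by $\psi(N,H)$.
\end{thm}

The integer $\psi(N,H) \leq h(N) - h(H)$ is the one used in \cite{DP}, and is recalled in Definition \ref{def:psi}. It equals $1$ for abelian groups, so we also recover \cite[Corollary 1.2]{DP}.

\begin{cor}
If $N$ is free abelian of finite rank and $H$ has infinite index, then $\Farb_{N,H,S}(n) \approx \log n$.
\end{cor}

The second result is \cite[Theorem 1.3]{DP}, with a value for the exponent.

\begin{thm}\label{thmB}
Let $N \neq \{1\}$ be a torsion-free nilpotent group generated by a finite subset $S$. Then
$$n \preceq \Sub_{N,S}(n) \preceq n^k$$
for some integer $k$. If $N$ embeds in $\UT_d(\Z)$, one may take $k = h(N)(d^3-d)/6$.
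\end{thm}

Both upper bounds come from one argument. Embed $N$ in $\UT_d(\Z)$, and for $K \leq N$ let $e(K)$ be the index of $K$ in its isolator in $\UT_d(\Z)$. Rounding rational exponents shows that each coset of $K$ in this isolator contains a small integer matrix, so $e(K)$ is polynomially bounded in the length of the generators of $K$. Next, if a suitable quotient of $N$ fails to separate $g$ from $H$, then $g \in H y^m$ for an integer matrix $y$. When some positive power of $g$ lies in $H$, this is impossible for $m = e(H)$. Otherwise it is impossible for every $m$ not dividing $e(\langle H, g \rangle)$, and there is such an $m$ of logarithmic size.

Several of these ideas have earlier sources. The rounding step imitates Mal'cev's fundamental domain for a lattice in a nilpotent Lie group \cite{Mal}, and our norm on matrices is a variant of the homogeneous norms of Guivarc'h \cite{Gui}. Lemma \ref{lem:power} is a matrix form of a lemma of Blackburn \cite{Bla}, which \cite{DP} also uses. Roots in congruence subgroups are combined with isolators, for qualitative purposes, by Alperin and Farb \cite[\S 3.4]{AF}, following Formanek. For abelian groups and central subgroups, the bound on the index and the division into two cases are found in \cite[Propositions 4.2 and 5.3]{DP2} and \cite[\S 2]{DV}. Polynomial bounds on generators of isolators also arise from the algorithms of \cite{MMO}. Small non-divisors and least common multiples are used as in \cite{BR}. Our contribution is the direct count in Proposition \ref{prop:index}, and the observation that applying it to $H$ and to $\langle H,g\rangle$ is enough.

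Section \ref{sec:ext} extends the bounds to virtually nilpotent groups, and Section \ref{sec:open} discusses the exponent $k$.

\section{Background and notation}

Let $G$ be generated by a finite subset $S$. The word length of $g$ is $\|g\|_S$. For a finitely generated subgroup $H$, the norm $\|H\|_S$ is the least $n$ such that $H$ is generated by elements of length at most $n$. We write $\ga_i(G)$ for the terms of the lower central series, $Z(G)$ for the center, and $G^M$ for the characteristic subgroup generated by all $M$-th powers. From number theory we need only Chebyshev's estimate, in the form \cite{Han,Nair}
\begin{equation}\label{eq:cheb}
2^{m-1} \leq \lcm(1,\dots,m) \leq 3^m \qquad (m \geq 1).
\end{equation}

\paragraph{Nilpotent groups}
The facts in this paragraph are classical; see \cite{Hall,Segal}. An \emph{$\mathcal{F}$-group} is a finitely generated torsion-free nilpotent group $N$. Its Hirsch length is $h(N) = \sum_i \rank(\ga_i(N)/\ga_{i+1}(N))$. Every subgroup $K \leq N$ is finitely generated and has $h(K) \leq h(N)$. Since $N$ has a central series with $h(N)$ cyclic factors,
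\begin{equation}\label{eq:order}
|N/N^M| \leq M^{h(N)}.
\end{equation}
Subgroups of nilpotent groups are subnormal. Applying Lagrange's theorem at each step of a subnormal chain gives, for nilpotent $B$,
\begin{equation}\label{eq:lagrange}
y^{[B:A]} \in A \quad \text{whenever } y \in B \text{ and } A \leq B \text{ has finite index.}
\end{equation}

The \emph{isolator} $\sqrt[G]{A}$ of a subgroup $A \leq G$ is the set of elements of $G$ with a positive power in $A$. We use the following theorem of P.~Hall \cite[Theorems 4.4 and 4.5]{Hall}; see also \cite[\S 2.3]{LR}.

\begin{thm}\label{thm:hall}
If $G$ is nilpotent and $A,B \leq G$, then $\sqrt[G]{A}$ is a subgroup and $[\sqrt[G]{A},\sqrt[G]{B}] \leq \sqrt[G]{[A,B]}$.
\end{thm}

\begin{defn}[\cite{P1,DP}]\label{def:psi}
Let $A \neq \{1\}$ be an $\mathcal{F}$-group and let $z$ be a primitive element of $Z(A)$. A torsion-free quotient of $A$ is \emph{admissible for $z$} if its center is infinite cyclic and generated by the image of $z$. Let $\Phi(A)$ be the least integer such that each primitive $z$ has an admissible quotient of Hirsch length at most $\Phi(A)$. For a normal subgroup $H$ of infinite index in an $\mathcal{F}$-group $N$, put $\psi(N,H) = \Phi(N/\sqrt[N]{H})$.
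\end{defn}

The definition makes sense because admissible quotients exist \cite[Proposition 3.1]{P1}: one repeatedly factors out a complement of $\langle z \rangle$ in the center.

\paragraph{Unitriangular matrices}
Every $\mathcal{F}$-group embeds in the group $U = \UT_d(\Z)$ of upper unitriangular integer matrices for some $d$ \cite[Chapter 5]{Segal}. The larger group $U_\Q = \UT_d(\Q)$ is torsion-free and has $\ga_d(U_\Q) = \{1\}$. For $x \in U_\Q$ and $\alpha \in \Q$, set
\begin{equation}\label{eq:binom}
x^\alpha = \sum_{r=0}^{d-1} \binom{\alpha}{r}(x-1)^r \in U_\Q.
\end{equation}
The rules $x^\alpha x^\beta = x^{\alpha+\beta}$ and $(x^\alpha)^\beta = x^{\alpha\beta}$ hold, because they are polynomial identities in $\alpha$ and $\beta$ which are true for positive integers. The symbol $\sqrt{A}$ always denotes the isolator in $U_\Q$. For $A \leq U$ we put
$$e(A) = [\sqrt{A} \cap U : A].$$

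\paragraph{Effective separability}
For $H \leq G$ and $g \in G \setminus H$, let $\D_G(H,g)$ be the least order of a finite quotient $\pi \colon G \to Q$ with $\pi(g) \notin \pi(H)$. The two functions of the introduction are
\begin{align*}
\Farb_{G,H,S}(n) &= \max\{\D_G(H,g) \mid g \notin H,\ \|g\|_S \leq n\},\\
\Sub_{G,S}(n) &= \max\{\D_G(H,g) \mid g \notin H,\ \|g\|_S \leq n,\ \|H\|_S \leq n\}.
\end{align*}

\section{The Index of a Subgroup in its Isolator and Applications}

Throughout this section, $N \neq \{1\}$ is a subgroup of $U = \UT_d(\Z)$ with a finite generating subset $S$, and
$$\delta = \sum_{1 \leq i<j \leq d}(j-i) = \frac{d^3-d}{6}.$$
We measure $x \in U_\Q$ by $|x| = \max_{i<j} |x_{ij}|^{1/(j-i)}$.

\begin{lemma}\label{lem:norm}
For $x,y \in U_\Q$ and $\alpha \in \Q \cap [0,1]$, we have $|xy| \leq |x|+|y|$ and $|x^\alpha| \leq 2|x|$. For $\lambda \geq 1$, at most $(3\lambda)^\delta$ elements $x \in U$ have $|x| \leq \lambda$.
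\end{lemma}

\begin{proof}
The first claim follows from $|(xy)_{ij}| \leq \sum_{r=i}^j |x|^{r-i}|y|^{j-r} \leq (|x|+|y|)^{j-i}$. By \eqref{eq:binom}, the entry $(x^\alpha)_{ij}$ is the sum of the terms $\binom{\alpha}{r} x_{i_0i_1} \cdots x_{i_{r-1}i_r}$ over all chains $i = i_0 < \dots < i_r = j$. There are $2^{j-i-1}$ chains, and each term has absolute value at most $|x|^{j-i}$ because $|\binom{\alpha}{r}| \leq 1$. This is the second claim. For the third, the $(i,j)$ entry takes at most $2\lambda^{j-i}+1 \leq (3\lambda)^{j-i}$ values.
\end{proof}

In particular $|x| \leq \sigma \|x\|_S$ for $x \in N$, where $\sigma = \max\{|s| \mid s \in S \cup S^{-1}\}$. We can now prove the main estimate.

\begin{prop}\label{prop:index}
There is a constant $C$ such that $e(K) \leq Cn^\delta$ for all $n \geq 1$ and all $K \leq N$ with $\|K\|_S \leq n$.
\end{prop}

\begin{proof}
Let $T$ be a generating subset of $K$ whose elements have length at most $n$, and put $L_i = \sqrt{\ga_i(K)}$. By Theorem \ref{thm:hall}, the subgroups $\sqrt{K} = L_1 \geq \dots \geq L_d = \{1\}$ form a central series of $L_1$. Each $L_i$ is closed under rational powers, so $V_i = L_i/L_{i+1}$ is a vector space over $\Q$, with scalars acting by $x \mapsto x^\alpha$. It is spanned by the image of $\ga_i(K)/\ga_{i+1}(K)$, and this group is generated by the simple commutators of weight $i$ in the elements of $T$. Choose among these commutators an ordered set $T_i$ giving a basis of $V_i$. The sets $T_1,\dots,T_{d-1}$ have at most $h(K) \leq h(N)$ elements in total, each of word length at most $2^d n$. Define
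$$P_i = \Big\{ \prod_{t \in T_i} t^{\alpha_t} \ \Big|\ \alpha_t \in \Q \cap [0,1) \Big\}.$$

Let $y \in L_i$. Splitting its coordinates in $V_i$ into fractional and integer parts, we find $p \in P_i$ and $w \in K$ with $y \in p\,w\,L_{i+1} = p\,L_{i+1}\,w$. Hence $L_i \subseteq P_i L_{i+1} K$ for each $i$, and therefore
$$\sqrt{K} \subseteq P_1 P_2 \cdots P_{d-1} K.$$
So every coset $yK$ with $y \in \sqrt{K} \cap U$ contains an element $f \in P_1 \cdots P_{d-1}$. This $f$ is an integer matrix, because $yK \subseteq U$. By Lemma \ref{lem:norm} it satisfies $|f| \leq \lambda$ for $\lambda = 2^{d+1} h(N)\, \sigma n$, and there are at most $(3\lambda)^\delta$ such matrices.
\end{proof}

To apply this bound we need two short lemmas. The first extracts roots, and the second produces a morphism to $\Z$. Put $\kappa = (d!)^2$.

\begin{lemma}\label{lem:power}
For $m \geq 1$, every element of $U^{\kappa m}$ is the $m$-th power of an element of $U$.
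\end{lemma}

\begin{proof}
Let $q = d!\,m$. For $1 \leq r < d$, the integer $\binom{d!\,q}{r} = \frac{d!\,q}{r}\binom{d!\,q-1}{r-1}$ is divisible by $q$. By \eqref{eq:binom}, all $\kappa m$-th powers in $U$ lie in the kernel of reduction modulo $q$. So each $x \in U^{\kappa m}$ equals $1 + qX$ for an integer matrix $X$, and then
$$x^{1/m} = \sum_{r=0}^{d-1} \frac{(d!)^r}{r!} \prod_{j=0}^{r-1}(1-jm)\, X^r$$
has integer entries.
\end{proof}

\begin{lemma}\label{lem:Z}
Let $H \leq N$ and $g \in N \setminus \sqrt{H}$, and put $K = \langle H,g \rangle$. There is a morphism $\varphi \colon K \to \Z$ with $\varphi(H) = 0$ and $\varphi(g) = 1$.
\end{lemma}

\begin{proof}
Write $\ga_i = \ga_i(K)$. The group $K/H\ga_2$ is generated by the image of $g$, so it suffices to show that it is infinite. If it is finite, then $K \leq \sqrt{H\ga_2}$. Whenever $K \leq \sqrt{H\ga_i}$, Theorem \ref{thm:hall} gives $\ga_2 \leq \sqrt{[H\ga_i,H\ga_i]} \leq \sqrt{H\ga_{i+1}}$, and hence $K \leq \sqrt{H\ga_2} \leq \sqrt{H\ga_{i+1}}$. As $\ga_d = \{1\}$, we reach $K \leq \sqrt{H}$, contrary to the choice of $g$.
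\end{proof}

The next proposition contains all the upper bounds of this article.

\begin{prop}\label{prop:sep}
There is a constant $C$ with the following property. For all $H \leq N$ and $g \in N \setminus H$, there is a positive integer $M$ such that $g \notin HN^M$ and
$$M \leq \begin{cases} C\, \|H\|_S^{\delta} & \text{if } g \in \sqrt{H},\\[2pt] C \log(1+\|H\|_S+\|g\|_S) & \text{if } g \notin \sqrt{H}. \end{cases}$$
In particular $\D_N(H,g) \leq M^{h(N)}$.
\end{prop}

\begin{proof}
Let $K = \langle H,g \rangle$. If $g \in \sqrt{H}$, let $m = e(H)$; note that $H \neq \{1\}$ in this case. If $g \notin \sqrt{H}$, let $m$ be the least positive integer not dividing $e(K)$; then $\lcm(1,\dots,m-1)$ divides $e(K)$, so $m \leq 2 + \log_2 e(K)$ by \eqref{eq:cheb}. Since $\|K\|_S \leq \max\{\|H\|_S,\|g\|_S\}$, Proposition \ref{prop:index} shows that $M = \kappa m$ has the stated size in both cases.

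Suppose that $g \in HN^M$. By Lemma \ref{lem:power} we have $g = u\,y^m$ with $u \in H$ and $y \in U$. As $y^m = u^{-1}g \in K$, the matrix $y$ lies in $\sqrt{K} \cap U$.

If $g \in \sqrt{H}$, then $\sqrt{K} = \sqrt{H}$. So $y^m = y^{e(H)} \in H$ by \eqref{eq:lagrange}, and $g \in H$, a contradiction.

If $g \notin \sqrt{H}$, take $\varphi$ from Lemma \ref{lem:Z} and write $e = e(K)$. We have $\varphi(y^m) = 1$, and $y^e \in K$ by \eqref{eq:lagrange}. Thus $e = \varphi(y^{me}) = m\,\varphi(y^e)$, which contradicts the choice of $m$.

Hence $N/N^M$ separates $g$ from $H$, and \eqref{eq:order} bounds its order.
\end{proof}

\section{Proof of the main results}\label{sec:main}

We fix an embedding $N \leq \UT_d(\Z)$ and keep the notation of the previous section.

\paragraph{Effective Separability of Subgroups}
We begin with a fixed subgroup.

\begin{repA}
Let $N$ be a torsion-free nilpotent group generated by a finite subset $S$. Every subgroup $H$ of infinite index satisfies
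$$\log n \preceq \Farb_{N,H,S}(n) \preceq (\log n)^{h(N)}.$$
When $H$ is normal, the exponent $h(N)$ can be replaced by $\psi(N,H)$.
\end{repA}

\begin{proof}[Proof of the first part]
Since $H$ is fixed, Proposition \ref{prop:sep} provides $M \leq C_H \log(1+\|g\|_S)$ for every $g \notin H$, with $C_H$ independent of $g$. This is the upper bound.

For the lower bound, note that $e(H)$ is finite while $[N:H]$ is not, so there is some $g \in N \setminus \sqrt{H}$. The element $g^{\lcm(1,\dots,m)}$ lies outside $H$, is trivial in every quotient of order at most $m$, and has length at most $3^m\|g\|_S$ by \eqref{eq:cheb}. Taking $m = \lceil \log_3 n \rceil$ for $n \geq 2$ gives $\Farb_{N,H,S}(3\|g\|_S\, n) > \log_3 n$.
\end{proof}

The second part reduces to the first by means of the following lemma.

\begin{lemma}\label{lem:subdirect}
An $\mathcal{F}$-group $A \neq \{1\}$ has finitely many nontrivial torsion-free quotients of Hirsch length at most $\Phi(A)$ whose kernels intersect trivially.
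\end{lemma}

\begin{proof}
Among the intersections of finitely many kernels of such quotients, choose one, $R$, of least Hirsch length. Suppose that $R \neq \{1\}$. Being normal, $R$ meets $Z(A)$ nontrivially. Since $A/R$ is torsion-free, $R$ then contains a primitive element $z$ of $Z(A)$. Take a quotient that is admissible for $z$ and has Hirsch length at most $\Phi(A)$. The image of $z$ in it has infinite order, so intersecting $R$ with its kernel lowers the Hirsch length, a contradiction.
\end{proof}

\begin{proof}[Proof of the second part]
Let $H$ be normal, and let $A_1,\dots,A_r$ be the quotients of $A = N/\sqrt[N]{H}$ given by Lemma \ref{lem:subdirect}. They are $\mathcal{F}$-groups, generated by the images of $S$, and $h(A_j) \leq \psi(N,H)$. Let $g \notin H$ have length at most $n$. If $g \in \sqrt[N]{H}$, Proposition \ref{prop:sep} bounds $\D_N(H,g)$ independently of $g$. Otherwise $g$ has nontrivial image in some $A_j$, whereas $H$ has trivial image. By the first part, applied to the trivial subgroup of $A_j$, the image of $g$ survives in a quotient of $A_j$ of order at most $C(\log (Cn))^{\psi(N,H)}$. This quotient separates $g$ from $H$, and one constant $C$ serves for all of $A_1,\dots,A_r$.
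\end{proof}

\paragraph{Effective Subgroup Separability}
We now let the subgroup vary.

\begin{repB}
Let $N \neq \{1\}$ be a torsion-free nilpotent group generated by a finite subset $S$. Then
$$n \preceq \Sub_{N,S}(n) \preceq n^k$$
for some integer $k$. If $N$ embeds in $\UT_d(\Z)$, one may take $k = h(N)(d^3-d)/6$.
\end{repB}

\begin{proof}
If $\|H\|_S, \|g\|_S \leq n$, then Proposition \ref{prop:sep} provides $M \leq C'n^\delta$ with $C'$ independent of $H$ and $g$. So $\Sub_{N,S}(n) \leq (C'n^\delta)^{h(N)}$.

For the lower bound, fix $x \neq 1$ in $N$. Given $n$, let $q$ be the power of $2$ with $n < q \leq 2n$, and put $H = \langle x^q \rangle$ and $g = x^{q/2} \notin H$. Suppose that the image of $x$ in a finite quotient has order not divisible by $q$. The greatest common divisor of this order and $q$ then divides $q/2$, so the image of $g$ lies in that of $H$. Hence $\D_N(H,g) \geq q$, and $\Sub_{N,S}(2\|x\|_S\, n) > n$.
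\end{proof}

\section{Finite Extensions}\label{sec:ext}

The subgroups $N^M$ are characteristic, so the same quotients work in a finite extension of $N$. This removes the factor $[\Gamma:N]^2$ from both exponents in \cite[Corollary 5.2]{DP}.

\begin{thm}
Let $\Gamma$ be generated by a finite subset $S$ and contain an $\mathcal{F}$-group $N \neq \{1\}$ as a normal subgroup of finite index. For every $H \leq \Gamma$ of infinite index, and with the value of $k$ given for $N$ in Theorem \ref{thmB},
$$\log n \preceq \Farb_{\Gamma,H,S}(n) \preceq (\log n)^{h(N)} \qquad \text{and} \qquad n \preceq \Sub_{\Gamma,S}(n) \preceq n^k.$$
\end{thm}

\begin{proof}
The lower bounds in Section \ref{sec:main} used only an element with no positive power in $H$ and an element of infinite order. Both exist in $N$, since $H \cap N$ has infinite index in $N$.

For the upper bounds, let $H \leq \Gamma$ be arbitrary and $g \notin H$. Put $\iota = [\Gamma:N]$ and $H_0 = H \cap N$. If $g \notin HN$, then $\Gamma/N$ separates $g$ from $H$, so assume that $g \in HN$. Since $|H/H_0| \leq \iota$, there is a transversal of $H_0$ in $H$ whose elements have length at most $\iota\|H\|_S$. Schreier's lemma gives $\|H_0\|_S \leq (2\iota+1)\|H\|_S$. Choose $u$ in the transversal with $x = u^{-1}g \in N$. Then $x \notin H_0$ and $\|x\|_S \leq \iota\|H\|_S + \|g\|_S$.

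Word lengths in $N$ and in $\Gamma$ agree on $N$ up to a bounded factor. So Proposition \ref{prop:sep} gives $M$ with $x \notin H_0N^M$, where $M \leq C_H\log(1+\|g\|_S)$ and also $M \leq C\max\{\|H\|_S,\|g\|_S\}^\delta$ with $C$ independent of $H$. Now $N^M$ is normal in $\Gamma$ and $HN^M \cap N = H_0N^M$. Thus $g \notin HN^M$, and $\D_\Gamma(H,g) \leq |\Gamma/N^M| \leq \iota M^{h(N)}$.
\end{proof}

\section{Open questions}\label{sec:open}

Der\'e and Pengitore ask whether $\Farb_{N,H,S}$ is always equivalent to an integer power of $\log n$, and whether $\Sub_{N,S}$ is always equivalent to an integer power of $n$ \cite[Questions 1 and 2]{DP}. Our argument answers neither question. It does improve their exponent $k$, which grows exponentially with $h(N)$, once the count of matrices is replaced by a known count of lattice points.

\begin{rem}
Let $\Delta = \sum_i i \cdot \rank(\ga_i(N)/\ga_{i+1}(N))$ be the degree of growth of $N$. The group $\sqrt{N} \cap U$ is a cocompact lattice in the real Mal'cev completion $\mathbf{N} \leq \UT_d(\R)$ of $N$. Let $\rho$ be the distance from the identity in a left-invariant Riemannian metric on $\mathbf{N}$. Decompose the Lie algebra into complements of the successive terms of its lower central series, and write $X = \sum_i X_i$ accordingly. By Guivarc'h \cite{Gui}, the ratio of $1+\rho(\exp X)$ to $1+\max_i\|X_i\|^{1/i}$ is bounded above and below by positive constants, and a ball of radius $n \geq 1$ contains $O(n^\Delta)$ lattice points. Since $t^\alpha = \exp(\alpha \log t)$, we get $\rho(t^\alpha) \leq C(1+\rho(t))$ for $\alpha \in [0,1]$. The coset representatives $f$ in the proof of Proposition \ref{prop:index} are therefore lattice points with $\rho(f) = O(n)$. So $\delta$ may be replaced by $\Delta$ in that proposition and all its consequences. For $N$ of nilpotency class $c$, Theorem \ref{thmB} thus holds with
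$$k = h(N)\,\Delta \leq c\,h(N)^2.$$
\end{rem}

For the Heisenberg group this gives $k = 12$, while the lower bound in \cite[\S 6]{DP} is $n^9$. For $\Z^2$ it gives $k = 4$, while the true growth is $n^2$ \cite[\S 6]{DP}. The loss comes from using the whole quotient $N/N^M$ where a smaller one would do.

\begin{ques}
Among $\mathcal{F}$-groups of class $c$ and Hirsch length $h$, what is the least exponent $k$ for which $\Sub_{N,S}(n) \preceq n^k$ always holds?
\end{ques}

\end{document}
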